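\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{The Fractional Hadwiger Conjecture for $2$-Simplicial Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture was recently disproved, and the counterexamples also violate its fractional relaxation, which bounds the fractional chromatic number by the fractional Hadwiger number. We prove that this relaxation holds, with arbitrary vertex weights, for all $2$-simplicial graphs. This class contains the quasi-line graphs, the circular arc graphs, the even-hole-free graphs and, as we show, the squares of $3$-trees. It follows that Hadwiger's conjecture holds up to an additive constant for all inflations of any fixed $2$-simplicial graph, and exactly for infinitely many of them. The proof rests on a theorem about arbitrary graphs: if some two cliques together receive every color in every fractional $k$-coloring, then there is a fractional clique minor of order $k$. We also show that Hadwiger's conjecture fails for squares of $k$-trees when $k$ is large.
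\end{abstract}

\section{Introduction}
\label{sec:intro}

Two sets of vertices of a graph $G$ \emph{touch} if they intersect or some edge joins them. A set is \emph{connected} if it is nonempty and induces a connected subgraph. A \emph{clique minor} of order $t$ is a family of $t$ disjoint connected sets that pairwise touch, and the \emph{Hadwiger number} $\eta(G)$ is the largest order of a clique minor in $G$. We write $\chi(G)$ for the chromatic number and $\omega(G)$ for the clique number. The following statement dates from 1943 \cite{Had}.

\begin{conjecture}[Hadwiger]
\label{conj:had}
Every graph $G$ satisfies $\chi(G)\le\eta(G)$.
\end{conjecture}

The conjecture holds when $\eta(G)\le5$ \cite{RST}, but in 2026 it was disproved by OpenAI \cite{OAI}. At about the same time, Norin and Steiner \cite{NS} proved it up to a constant factor; see also \cite{PW}. It is now natural to ask which structural properties rule out a counterexample.

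Both sides of Conjecture \ref{conj:had} have fractional versions. A \emph{weighted graph} $(G,w)$ has a positive real weight $w(v)$ on each vertex $v$. A \emph{fractional $k$-coloring} gives nonnegative weights, of total $k$, to the independent sets of $G$ (the empty set included), so that the sets containing any vertex $v$ have total weight exactly $w(v)$. The least possible $k$ is the \emph{fractional chromatic number} $\chi_f(G,w)$. A \emph{fractional clique minor} is a family of pairwise touching connected sets with nonnegative weights, such that the sets containing any vertex $v$ have total weight at most $w(v)$. Its \emph{order} is its total weight, and the largest order is the \emph{fractional Hadwiger number} $\eta_f(G,w)$. We omit $w$ when all weights are $1$. The parameter $\eta_f$ is due to Fox and, independently, Seymour \cite{Fox}. Pedersen \cite{Ped} and Harvey and Wood \cite{HW} proposed the following relaxation of Conjecture \ref{conj:had}.

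\begin{conjecture}
\label{conj:frac}
Every graph $G$ satisfies $\chi_f(G)\le\eta_f(G)$.
\end{conjecture}

Reed and Seymour \cite{RS98} proved that $\chi_f(G)\le2\eta(G)$, so Conjecture \ref{conj:frac} holds within a factor of $2$. As we check in Section \ref{sec:ktree}, however, the graphs of \cite{OAI} violate it.

Our starting point is the work of Chandran, Issac and Zhou \cite{CIZ}. The \emph{square} $G^2$ is obtained from $G$ by joining all pairs of vertices at distance two. A \emph{$k$-tree} is built from a $k$-clique by repeatedly adding a vertex whose neighborhood is a $k$-clique. They proved Hadwiger's conjecture for squares of $2$-trees, and proposed two larger classes for study: squares of $k$-trees for fixed $k\ge3$, and $2$-simplicial graphs. Our first result, an easy consequence of \cite{OAI}, shows that the first of these extensions is false for large $k$.

\begin{theorem}
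\label{thm:ktree}
For every sufficiently large $k$ there are infinitely many $k$-trees $T$ with $\chi_f(T^2)>\frac75\,\eta_f(T^2)$. In particular, Conjectures \ref{conj:had} and \ref{conj:frac} fail for squares of $k$-trees.
\end{theorem}

A graph is \emph{$2$-simplicial} if its vertices can be ordered so that the later neighbors of each vertex are covered by two cliques. Equivalently, every nonempty induced subgraph has a \emph{bisimplicial} vertex, one whose neighborhood is covered by two cliques. This class contains many of the classes for which Hadwiger's conjecture has been proved, each by its own argument: line graphs of multigraphs \cite{RS04}, proper circular arc graphs \cite{BC}, quasi-line graphs \cite{CF} and squares of $2$-trees \cite{CIZ}. It also contains all circular arc graphs \cite{CIZ}. Chudnovsky and Seymour \cite{CS} proved that every nonempty \emph{even-hole-free} graph, that is, one with no induced cycle of even length, has a bisimplicial vertex. So these graphs belong to the class as well. For a general $2$-simplicial graph, greedy coloring gives $\chi(G)\le2\omega(G)-1$, which again loses a factor of $2$. Our main result removes that factor in the fractional setting.

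\begin{theorem}
\label{thm:main}
If $G$ is $2$-simplicial, then $\chi_f(G,w)\le\eta_f(G,w)$ for every weight function $w$. In particular, Conjecture \ref{conj:frac} holds for all $2$-simplicial graphs.
\end{theorem}

Complete graphs give equality. The proof uses no structure theory for the class. It looks at a single bisimplicial vertex and applies the next theorem, in which the graph is arbitrary. A \emph{class} of a fractional coloring is an independent set of positive weight.

\begin{theorem}
\label{thm:two}
Let $A$ and $B$ be cliques in a weighted graph $(G,w)$ that has a fractional $k$-coloring. If every class of every fractional $k$-coloring meets $A\cup B$, then $\eta_f(G,w)\ge k$.
\end{theorem}

The hypothesis is a fractional form of the one in Holroyd's strengthening of Hadwiger's conjecture \cite{Hol}. By Theorem \ref{thm:ktree}, the statement becomes false if $A\cup B$ is replaced by an arbitrary set.

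\begin{corollary}
\label{cor:classes}
Conjecture \ref{conj:frac} holds, with arbitrary weights, for even-hole-free graphs and for squares of $3$-trees.
\end{corollary}

Theorem \ref{thm:main} also has consequences for ordinary colorings and minors. An \emph{inflation} of $G$ is obtained by replacing each vertex by a nonempty clique and each edge by all edges between the two corresponding cliques. We write $G[K_r]$ when all the cliques have size $r$. Hadwiger's conjecture for inflations has been studied for particular graphs of independence number two \cite{PST,CLWY}, and it was proved for inflations of $3$-colorable graphs by Casselgren and Pedersen \cite{CP}.

\begin{corollary}
\label{cor:infl}
Let $G$ be a $2$-simplicial graph with $n$ vertices.
\begin{itemize}
\item[\rm(a)] Every inflation $H$ of $G$ satisfies $\chi(H)\le\eta(H)+2n$.
\item[\rm(b)] There is an integer $r_0\ge1$ such that Hadwiger's conjecture holds for $G[K_r]$ whenever $r_0$ divides $r$.
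\end{itemize}
\end{corollary}

These results fall short of Conjecture \ref{conj:had} itself for $2$-simplicial graphs, which we do not prove. Section \ref{sec:rem} explains where fractions are needed.

The proof borrows several ideas. The problem of turning Kempe chains between prescribed vertices into a minor was studied by K\"undgen, Pelsmajer and Ramamurthi \cite{KPR} and by Kriesell and Mohr \cite{KM}. Lemma \ref{lem:pack} is a fractional tree-packing argument of the kind found in \cite{Edm,FKK}. The idea of applying such packing to color classes, with the vertices of other colors acting as edges, is also not ours. We recall it from an informal treatment of the bipartite case of the problem in \cite{KPR}, for which we have no reference. The new difficulty here is that a color may occur on both $A$ and $B$. The Kempe chains of one coloring then no longer suffice, and a contraction must preserve the chains of all colorings at once. This is achieved in Lemma \ref{lem:contract}.

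Graphs are finite and simple, cliques may be empty, and $w(X)=\sum_{v\in X}w(v)$. We write $(G',w')\preceq(G,w)$ if each vertex $u$ of $G'$ can be assigned a connected set $S_u$ of $G$ so that $S_u$ and $S_{u'}$ touch whenever $uu'\in E(G')$, and
\[
\sum_{u:\,v\in S_u}w'(u)\le w(v)\qquad\text{for all }v\in V(G).
\]
Replacing each member $U$ of a fractional clique minor of $(G',w')$ by $\bigcup_{u\in U}S_u$ then gives a fractional clique minor of $(G,w)$ of the same order. Hence
\begin{equation}
\label{eq:mono}
(G',w')\preceq(G,w)\quad\Longrightarrow\quad\eta_f(G',w')\le\eta_f(G,w).
\end{equation}

Theorem \ref{thm:ktree} is proved in Section \ref{sec:ktree}, Theorems \ref{thm:main} and \ref{thm:two} in Section \ref{sec:main}, and the corollaries in Section \ref{sec:cor}.

\section{Proof of Theorem \ref{thm:ktree}}
\label{sec:ktree}

A matching is \emph{connected} if its edges pairwise touch. We use the following result of \cite{OAI}: for arbitrarily large $m$ there is an $m$-vertex graph $H$, with independence number at most two, in which every connected matching has fewer than $m/100$ edges. Fix such a graph with $m\ge200$.

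\smallskip
\textit{Claim 1:} $m/2>\frac75\,\eta_f(H)$.

Take a fractional clique minor of $H$ of order $\eta_f(H)$, and let $s_i$ be the total weight of its members of size $i$. The members of size one form a clique. Any matching inside a clique is connected, so $s_1\le m/50+1$. A maximal disjoint family of members of size two is a connected matching, and its vertex set meets every member of size two. So $s_2\le m/50$. Summing the weight constraints over all vertices gives $m\ge3\eta_f(H)-2s_1-s_2$. Thus $\eta_f(H)\le53m/150+2/3$, which implies the claim.

\smallskip
Now let $k\ge|E(H)|$. Start with a $k$-clique $K$ containing distinct vertices $z_e$ for $e\in E(H)$. In a $k$-tree we can replace any one vertex of a $k$-clique by a new vertex: add a vertex adjacent to the clique, and pass to the appropriate $k$-clique containing it. Do this repeatedly, starting from $K$ separately for each $u\in V(H)$. We obtain a $k$-tree $T_0$ with $k$-cliques $K_u$ such that $K_u\cap K=\{z_e:u\in e\}$ and the sets $K_u\setminus K$ are pairwise disjoint. Form the $k$-tree $T_r$ from $T_0$ by adding, for each $u$, exactly $r$ vertices with neighborhood $K_u$.

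\smallskip
\textit{Claim 2:} $T_r^2-V(T_0)$ is isomorphic to $H[K_r]$.

Vertices added on $K_u$ and $K_{u'}$ are adjacent in $T_r^2$ exactly when $K_u\cap K_{u'}\ne\emptyset$. This happens exactly when $u=u'$ or $uu'\in E(H)$.

\smallskip
By Claim 2, $\chi_f(T_r^2)\ge rm/2$. In a fractional clique minor of $T_r^2$, the members meeting $V(T_0)$ have total weight at most $|V(T_0)|$. So by Claim 2 and \eqref{eq:mono},
\[
\eta_f(T_r^2)\le|V(T_0)|+\eta_f(H[K_r])\le|V(T_0)|+r\,\eta_f(H).
\]
Since $T_0$ does not depend on $r$, Claim 1 gives $\chi_f(T_r^2)>\frac75\,\eta_f(T_r^2)$ for all large $r$. The last assertion of the theorem follows from $\chi\ge\chi_f$ and $\eta\le\eta_f$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:two}}
\label{sec:main}

\subsection{Prelude}

We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:two}, by induction on $|V(G)|$. There is nothing to prove if $G$ has no vertices. Otherwise let $v$ be a bisimplicial vertex and fix a real number $k>\eta_f(G,w)$. For $0\le\theta\le w(v)$, let $G_\theta$ be the weighted graph obtained by changing the weight of $v$ to $\theta$, where $v$ is deleted if $\theta=0$. By induction, and by giving any unused weight to the empty set, $G_0$ has a fractional $k$-coloring. By compactness there is a largest $\theta\le w(v)$ for which $G_\theta$ has one.

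Suppose that $\theta<w(v)$. Then every class of every fractional $k$-coloring of $G_\theta$ contains $v$ or a neighbor of $v$, since otherwise we could add $v$ to a small part of that class and increase $\theta$. These vertices of $G_\theta$ are covered by two cliques. Theorem \ref{thm:two} now gives $\eta_f(G,w)\ge k$, a contradiction. So $\theta=w(v)$ and $\chi_f(G,w)\le k$. As $k>\eta_f(G,w)$ was arbitrary, Theorem \ref{thm:main} follows.

The rest of the section proves Theorem \ref{thm:two}. We separate the classes that miss $A$ from the others and try to make them connected, using the remaining vertices as connectors. If there are enough connectors, we obtain the minor, apart from certain vertices of $A$ whose classes can then be separated in turn. If there are too few, we use parts of the separated classes to contract the rest of the graph.

\subsection{Configurations and free sets}

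The following structure is what all our reductions preserve.

\begin{definition}
\label{def:conf}
A \emph{configuration} consists of a weighted graph $(G,w)$, two cliques $A$ and $B$, and disjoint sets $P,J_1,\dots,J_q$ with union $V(G)$, where $q\ge0$, satisfying the following conditions.
\begin{itemize}
\item[(C1)] $A\subseteq P$, and $(G[P],w)$ has a fractional $w(A)$-coloring. We call such colorings \emph{tight}. Since $A$ is a clique, every class of a tight coloring contains exactly one vertex of $A$.
\item[(C2)] Each $J_j$ is independent and contains a vertex $b_j\in B$, and all its vertices have the same weight $\mu_j$.
\item[(C3)] Call $I$ a \emph{free set} if it is a class of some tight coloring and $I\cap B=\emptyset$. For every free set $I$ and every $j$, the graph $G[I\cup J_j]$ contains a path from the vertex of $I\cap A$ to $b_j$.
\end{itemize}
The \emph{value} of the configuration is $w(A)+\sum_j\mu_j$. We write $A^*$ for the set of vertices of $A$ that lie in no free set.
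\end{definition}

We will show that $\eta_f(G,w)$ is at least the value. Configurations are produced by Kempe exchanges, in the following form.

\begin{lemma}
\label{lem:kempe}
Let $I$ and $D$ be distinct classes of a fractional $k$-coloring of $(G,w)$, and let $K$ be the vertex set of a component of $G[I\cup D]$. Then $(I\setminus K)\cup(D\cap K)$ is a class of some fractional $k$-coloring of $(G,w)$.
\end{lemma}

\begin{proof}
The sets $(I\setminus K)\cup(D\cap K)$ and $(D\setminus K)\cup(I\cap K)$ are independent, and together they cover each vertex as often as $I$ and $D$ do. Take the same small weight from each of $I$ and $D$, and add it to each of these two sets.
\end{proof}

Let $D_1,\dots,D_r$ be nonempty classes, with weights $\lambda_1,\dots,\lambda_r$, of a fractional coloring of an induced subgraph of $(G,w)$. To \emph{detach} them, create for each $i$ a new copy $\widehat D_i$ of $D_i$ whose vertices have weight $\lambda_i$. Lower the weight of each old vertex $v$ by $\sum_{i:\,v\in D_i}\lambda_i$, and delete $v$ if its weight becomes zero. Every vertex of the new graph has an \emph{original} in $G$, and two distinct vertices are made adjacent exactly when their originals are equal or adjacent. The resulting weighted graph $(G',w')$ satisfies $(G',w')\preceq(G,w)$.

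If $I$ is an independent set of surviving old vertices, then every path of $G[I\cup D_i]$ with at least one edge has a copy in $G'[I\cup\widehat D_i]$. Indeed, the vertices of $I\cap D_i$ are isolated in $G[I\cup D_i]$, so the path alternates between $I\setminus D_i$ and $D_i\setminus I$.

\begin{lemma}
\label{lem:start}
Under the hypotheses of Theorem \ref{thm:two}, there is a configuration of value $k$ on some $(G',w')\preceq(G,w)$.
\end{lemma}

\begin{proof}
Fix a fractional $k$-coloring, and let $D_1,\dots,D_q$ be its classes that miss $A$. They have total weight $k-w(A)$, and each contains exactly one vertex of $B$. Detach them. Put $J_j=\widehat D_j$, let $P$ be the set of surviving old vertices, keep $A$, and replace $B$ by the clique of all vertices with original in $B$. The other classes form a tight coloring. So (C1) and (C2) hold, and the value is $k$.

Let $I$ be a free set, with $I\cap A=\{a\}$. A tight coloring having $I$ as a class, together with $D_1,\dots,D_q$, is a fractional $k$-coloring of $(G,w)$. Let $K$ be the vertex set of the component of $G[I\cup D_j]$ containing $a$. If $K$ did not contain the vertex of $D_j\cap B$, then $(I\setminus K)\cup(D_j\cap K)$ would miss $A\cup B$. By Lemma \ref{lem:kempe} this contradicts the hypothesis. Hence (C3) holds.
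\end{proof}

\begin{lemma}
\label{lem:shrink}
Given a configuration on $(G,w)$, there is a configuration of the same value on some $(G',w')\preceq(G,w)$ whose first clique $A'$ satisfies $w'(A')=w(A)-w(A^*)$.
\end{lemma}

\begin{proof}
Fix a tight coloring, and let $D_1,\dots,D_r$ be its classes that meet $A^*$. Their total weight is $w(A^*)$. None of them is free, so each contains exactly one vertex of $B$. Detach them and append $\widehat D_1,\dots,\widehat D_r$ to the list $J_1,\dots,J_q$. Let $P'$ consist of the surviving vertices of $P$, let $A'=A\setminus A^*$, and let $B'$ consist of all vertices with original in $B$. The other classes form a fractional $w'(A')$-coloring of $G'[P']$. So (C1) and (C2) hold, and the value is unchanged.

Let $I$ be a free set of the new structure. A new tight coloring having $I$ as a class, together with $D_1,\dots,D_r$, is an old tight coloring. So $I$ is an old free set, and (C3) holds for $J_1,\dots,J_q$.

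It remains to consider $\widehat D_i$. Write $I\cap A=\{a\}$, $D_i\cap A=\{a'\}$ and $D_i\cap B=\{b\}$. Then $a\notin A^*$ and $a'\in A^*$, so $a$ and $a'$ are adjacent and lie in one component of $G[I\cup D_i]$, with vertex set $K$. If $b\notin K$, then Lemma \ref{lem:kempe}, applied in $G[P]$, shows that $(I\setminus K)\cup(D_i\cap K)$ is an old free set containing $a'$. This contradicts $a'\in A^*$. Hence $b\in K$, which gives the required path.
\end{proof}

\subsection{Packing connectors}

In this subsection and the next, fix a configuration and put $C=P\setminus A$. For $X\subseteq C$, let $\Gamma_j(X)$ be the bipartite graph on $J_j\cup X$ formed by the edges of $G$ between $J_j$ and $X$. Let $c_j(X)$ be the number of its components that meet $J_j$. Call the configuration \emph{rich} if
\begin{equation}
\label{eq:rich}
w(C\setminus X)\ge\sum_{j=1}^q\mu_j\bigl(c_j(X)-c_j(C)\bigr)\qquad\text{for all }X\subseteq C.
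\end{equation}

\begin{lemma}
\label{lem:pack}
In a rich configuration there are random subsets $X_1,\dots,X_q$ of $C$ such that $c_j(X_j)=c_j(C)$ always holds, and
\[
\sum_j\mu_j\Pr(u\in X_j)\le w(u)\qquad\text{for all }u\in C.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S_j$ be the family of sets $X\subseteq C$ with $c_j(X)=c_j(C)$. As the distributions of the sets $X_j\in\mathcal S_j$ vary, the vectors $\bigl(\sum_j\mu_j\Pr(u\in X_j)\bigr)_{u\in C}$ form a polytope. Suppose that no point of this polytope is coordinatewise at most $w$. By separation, there is $\ell:C\to\mathbb R_{\ge0}$ with
\begin{equation}
\label{eq:sep}
\sum_{u\in C}\ell(u)w(u)<\sum_j\mu_j\min_{X\in\mathcal S_j}\ell(X).
\end{equation}

Fix $j$. Scan $C$ in nondecreasing order of $\ell$, and keep a vertex exactly when adding it to those already kept lowers $c_j$. At every stage, the kept vertices and the scanned vertices give the same partition of $J_j$ into components. So the final kept set $R_j$ lies in $\mathcal S_j$. Put $C_s=\{u\in C:\ell(u)\le s\}$. Each kept vertex lowers $c_j$ by at least one, so $|R_j\setminus C_s|\le c_j(C_s)-c_j(C)$. By \eqref{eq:rich},
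\[
\sum_j\mu_j\,\ell(R_j)=\int_0^\infty\sum_j\mu_j|R_j\setminus C_s|\,ds
\le\int_0^\infty w(C\setminus C_s)\,ds=\sum_{u\in C}\ell(u)w(u).
\]
This contradicts \eqref{eq:sep}.
\end{proof}

\begin{lemma}
\label{lem:rich}
If a configuration of value $k$ on $(G,w)$ is rich, then $\eta_f(G,w)\ge k-w(A^*)$.
\end{lemma}

\begin{proof}
Take $X_1,\dots,X_q$ from Lemma \ref{lem:pack}. For each $j$ and each possible value $X$ of $X_j$, let $U_{j,X}$ be the vertex set of the component of $\Gamma_j(X)$ containing $b_j$, and give it weight $\mu_j\Pr(X_j=X)$. For each $a\in A\setminus A^*$, give $\{a\}$ weight $w(a)$. The total weight is $k-w(A^*)$. The weight constraints hold on $C$ by Lemma \ref{lem:pack}, on each $J_j$ by (C2), and trivially on $A$.

The sets $U_{j,X}$ pairwise touch because $B$ is a clique, and the singletons pairwise touch because $A$ is a clique. Finally, let $a\in A\setminus A^*$ and choose a free set $I$ containing $a$. By (C3) there is a path from $a$ to $b_j$ in $G[I\cup J_j]$. Since $I\setminus\{a\}\subseteq C$, deleting $a$ from this path leaves a path of $\Gamma_j(C)$ from a neighbor $y\in J_j$ of $a$ to $b_j$. As $c_j(X)=c_j(C)$, the graphs $\Gamma_j(X)$ and $\Gamma_j(C)$ partition $J_j$ in the same way. So $y\in U_{j,X}$, and $\{a\}$ touches $U_{j,X}$.
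\end{proof}

\subsection{Links, marked colorings, and contraction}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:contract}
If a configuration on $(G,w)$ is not rich, then there is a configuration of the same value on some $(G',w')\preceq(G,w)$, with first clique $A'$ and sets $J'_1,\dots,J'_q$, such that
\[
w'(A')=w(A)\qquad\text{and}\qquad\sum_j|J'_j|<\sum_j|J_j|.
\]
\end{lemma}

\begin{proof}
Let $X\subseteq C$ violate \eqref{eq:rich} and put $Z=C\setminus X$. Call the vertices of $A\cup Z$ \emph{terminals}. A \emph{block} is a nonempty set $g$ that, for some $j$, is the intersection of $J_j$ with a component of $\Gamma_j(X)$ not containing $b_j$. For such a block put $\mu(g)=\mu_j$. The set $J_j$ contains $c_j(X)-1$ blocks and $c_j(C)\ge1$, so
\begin{equation}
\label{eq:deficit}
w(Z)<\sum_g\mu(g),
\end{equation}
where the sum is over all blocks. In particular, there is at least one block.

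A \emph{$g$-link} is a path of $G$ between two distinct terminals whose vertices lie alternately in $P$ and in the block $g$, and which has no terminal as an internal vertex. A \emph{link} is a $g$-link for some $g$. A \emph{marked set} is a pair $(I,F)$ such that
\begin{itemize}
\item $I$ is an independent subset of $P$;
\item $F$ is a set of links, each of which has all its vertices from $P$ in $I$; and
\item $F$ is a forest when each link is regarded as a single edge joining its two ends.
\end{itemize}
The links of $F$ are allowed to share vertices.

A \emph{marked coloring} is a nonnegative weighting $\Phi$ of the marked sets such that $I\mapsto\sum_F\Phi(I,F)$ is a tight coloring. Marked colorings form a polytope, which is nonempty by (C1). The \emph{load} of $\Phi$ on a block $g$ is
\[
x_\Phi(g)=\sum_{(I,F)}\Phi(I,F)\cdot|\{L\in F:\text{$L$ is a $g$-link}\}|.
\]
If $\Phi(I,F)>0$, then $I$ has exactly $|I\cap Z|+1$ terminals, so $|F|\le|I\cap Z|$. Hence $\sum_gx_\Phi(g)\le w(Z)$. By \eqref{eq:deficit},
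\[
t:=\max_\Phi\,\min_g\frac{x_\Phi(g)}{\mu(g)}<1.
\]
Among the marked colorings attaining this maximum, choose $\Phi$ so that the nonempty set
\[
Y=\{g:x_\Phi(g)=t\mu(g)\}
\]
is as small as possible.

\smallskip
\textit{Claim 1:} If a marked coloring $\Psi$ has $x_\Psi(g)\ge t\mu(g)$ for all $g\in Y$, then equality holds for all $g\in Y$.

Suppose not. For small $\delta>0$, the marked coloring $(1-\delta)\Phi+\delta\Psi$ has load at least $t\mu(g)$ on every block $g$, and the blocks with equality form a proper subset of $Y$. If this subset is empty, we contradict the definition of $t$. Otherwise we contradict the choice of $\Phi$.

\smallskip
We now delete the blocks in $Y$ and use their vertices to contract their links. Let $\Phi_0$ be the marked coloring obtained from $\Phi$ by removing from each marked set all $g$-links with $g\notin Y$, and adding the weights of marked sets that become equal. Its load on each $g\in Y$ is still $t\mu(g)$.

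Given a marked set $(I,F)$, take the finest partition of $I$ in which any two vertices on a common link of $F$ lie in the same part. For a part $R$, let $F_R$ consist of the links of $F$ that meet $R$. We call the marked set $(R,F_R)$ a \emph{piece} of $(I,F)$, and $R$ its \emph{core}. Define:
\begin{itemize}
\item $P'$ is the set of all pieces of marked sets in the support of $\Phi_0$. The weight $w'(p)$ of a piece $p$ is the total $\Phi_0$-weight of the marked sets of which $p$ is a piece.
\item $J'_j$ is obtained from $J_j$ by deleting the vertices of the blocks in $Y$. A vertex $y\in J'_j$ keeps its weight, and its core is $\{y\}$.
\item $G'$ has vertex set $P'\cup J'_1\cup\dots\cup J'_q$. Two distinct vertices are adjacent exactly when their cores touch in $G$.
\item $A'$ and $B'$ consist of the vertices whose cores meet $A$ and $B$, respectively.
\end{itemize}
Then $A'$ and $B'$ are cliques. Since $Y\ne\emptyset$, we have $\sum_j|J'_j|<\sum_j|J_j|$. By construction,
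\begin{equation}
\label{eq:cores}
\sum_{(R,F)\in P':\;v\in R}w'(R,F)=w(v)\qquad\text{for all }v\in P.
\end{equation}

\smallskip
\textit{Claim 2:} $(G',w')\preceq(G,w)$.

Assign to each $y\in J'_j$ the set $\{y\}$, and to each piece its core together with all vertices of its links. These sets are connected. They contain the cores, so adjacent vertices receive touching sets. The weight constraints hold on $P$ by \eqref{eq:cores}, and trivially on each $J'_j$. A vertex $y$ of a block $g\in Y$ is used with total weight at most $x_{\Phi_0}(g)=t\mu(g)<\mu(g)=w(y)$. This proves the claim.

\smallskip
A core contains at most one vertex of $A$, so \eqref{eq:cores} gives $w'(A')=w(A)$. The pieces of any marked set in the support of $\Phi_0$ form an independent set of $G'$. Thus $\Phi_0$ gives a fractional $w'(A')$-coloring of $G'[P']$, and (C1) holds. No block contains a vertex $b_j$, so (C2) holds and the value is unchanged.

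It remains to prove (C3). Let $\psi$ be any tight coloring of $G'[P']$, and let $I'$ be one of its classes. The cores of the pieces in $I'$ are disjoint and have no edges between them. So the union $I$ of their cores and the union $F$ of their sets of links form a marked set $(I,F)$. Replacing each class of $\psi$ by this marked set gives a weighting $\Psi$ of total $w(A)$, which is a marked coloring by \eqref{eq:cores}. Every piece has the same total weight under $\psi$ as under $\Phi_0$, and loads are additive over pieces. Hence
\begin{equation}
\label{eq:same}
x_\Psi(g)=x_{\Phi_0}(g)=t\mu(g)\qquad\text{for all }g\in Y.
\end{equation}

\smallskip
\textit{Claim 3:} Let $g\in Y$, and let $L$ be a $g$-link that has all its vertices from $P$ in $I$. Then the two ends of $L$ lie in the core of the same piece in $I'$.

Otherwise the ends lie in different components of the forest $F$, so $L\notin F$ and $(I,F\cup\{L\})$ is a marked set. Move the positive weight $\Psi(I,F)$ to this marked set. The load on $g$ increases, and no other load changes. By \eqref{eq:same}, this contradicts Claim 1.

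\smallskip
Now suppose that $I'\cap B'=\emptyset$, and fix $j$. Then $I$ is a free set of the old configuration. So there is a path $W$ in $G[I\cup J_j]$ from the vertex $a$ of $I\cap A$ to $b_j$. It alternates between $I$ and $J_j$, and it starts at a terminal. Cut $W$ into segments at its terminals.

Apart from its first vertex, the last segment lies in the component of $\Gamma_j(X)$ containing $b_j$. It therefore contains no deleted vertex. Every other segment joins two terminals, and its interior lies in a single component of $\Gamma_j(X)$. If such a segment contains a deleted vertex, then it is a $g$-link with $g\in Y$, and by Claim 3 its ends lie in the same core. Omit the interiors of all these segments, and replace each remaining vertex of $I$ by the piece in $I'$ whose core contains it. After consecutive repetitions are removed, we have a walk in $G'[I'\cup J'_j]$ from the vertex of $I'\cap A'$ to $b_j$. This proves (C3).
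\end{proof}

\subsection{Finale}

Assume the hypotheses of Theorem \ref{thm:two} and fix $\varepsilon>0$. Start with the configuration of value $k$ given by Lemma \ref{lem:start}. Repeat the following two steps, in which $A$, $A^*$ and the weights refer to the current configuration.
\begin{enumerate}
\item Apply Lemma \ref{lem:contract} until the configuration is rich. This takes finitely many applications, since each lowers $\sum_j|J_j|$.
\item If $A^*$ has weight at most $\varepsilon$, stop. Otherwise apply Lemma \ref{lem:shrink}.
\end{enumerate}
The first step does not change the weight of $A$, and each application of Lemma \ref{lem:shrink} lowers it by more than $\varepsilon$. So the process stops. The value is $k$ throughout, and by Lemma \ref{lem:rich} the final weighted graph has fractional Hadwiger number at least $k-\varepsilon$. Repeated use of \eqref{eq:mono} gives $\eta_f(G,w)\ge k-\varepsilon$ for the original weighted graph. Since $\varepsilon$ was arbitrary, Theorem \ref{thm:two} is proved, and with it Theorem \ref{thm:main}. \qed

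\section{Proof of Corollaries \ref{cor:classes} and \ref{cor:infl}}
\label{sec:cor}

Induced subgraphs of even-hole-free graphs are even-hole-free, so these graphs are $2$-simplicial by the theorem of Chudnovsky and Seymour \cite{CS} quoted in Section \ref{sec:intro}. Corollary \ref{cor:classes} therefore follows from Theorem \ref{thm:main} and the next lemma.

\begin{lemma}
\label{lem:3tree}
The square of every $3$-tree is $2$-simplicial.
\end{lemma}

\begin{proof}
Order the vertices of a $3$-tree $T$ as they were added, beginning with the three \emph{initial} vertices. The \emph{parents} of a vertex are its earlier neighbors, and its \emph{children} are its later neighbors. The parents of a vertex form a clique of size at most three, and of size exactly three if the vertex is not initial. Write $N[z]$ for the closed neighborhood of $z$ in $T$, which is a clique of $T^2$.

Let $D\subseteq V(T)$ be nonempty. We find a bisimplicial vertex of $T^2[D]$. We may assume that $D$ contains a non-initial vertex, as otherwise $D$ is a clique. Let $a$ be the latest vertex that is a parent of some non-initial $x\in D$, and let $p,p'$ be the other parents of $x$. These precede $a$, so they are parents of $a$. Every vertex after $a$ is thus non-initial, and none of these vertices has a child in $D$.

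Let $y\in D$ be adjacent to $x$ in $T^2$, and choose $z\in N[x]\cap N[y]$. It suffices to show that $y\in N[p]\cup N[p']$.

\smallskip
\textit{Case 1:} $z$ comes after $a$. Then neither $x$ nor $y$ is a child of $z$. Both lie in the clique formed by $z$ and its parents, so they are adjacent in $T$. As $x$ has no child in $D$, the vertex $y$ is a parent of $x$, and so $y\in N[p]$.

\smallskip
\textit{Case 2:} $z$ does not come after $a$. Then $z\in\{a,p,p'\}$, and we may assume that $z=a$. If $y$ is $a$ or a parent of $a$, then $y\in N[p]$. Otherwise $y$ is a child of $a$. By the choice of $a$, the other two parents of $y$ precede $a$, and so they are parents of $a$. Since $a$ has at most three parents, one of the two is $p$ or $p'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infl}]
Let $H$ be an inflation of $G$, and let $w(v)$ be the size of the clique replacing $v$. The number $\chi_f(G,w)$ is the optimum of a linear program with $n$ constraints besides nonnegativity. So is $\eta_f(G,w)$, once an optimal family of pairwise touching connected sets is fixed. Each program has a basic optimal solution, which is rational and has at most $n$ nonzero entries.

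Round the weights of the fractional coloring up to integers, and give each class that many colors of its own. Each vertex $v$ receives at least $w(v)$ colors, and adjacent vertices share none. Hence $\chi(H)\le\chi_f(G,w)+n$.

Round the weights of the fractional clique minor down to integers, and take that many copies of each member. A vertex $v$ occurs in at most $w(v)$ copies, so we can use a different vertex of its clique for each occurrence. The resulting sets are disjoint, connected and pairwise touching in $H$. Hence $\eta(H)\ge\eta_f(G,w)-n$. Part (a) now follows from Theorem \ref{thm:main}.

For (b), let $r_0$ be a common denominator of two such optimal solutions for $w\equiv1$. If $r_0$ divides $r$, multiply both solutions by $r$. No rounding is needed, and
\[
\chi(G[K_r])\le r\chi_f(G)\le r\eta_f(G)\le\eta(G[K_r]).\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:rem}

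The problem of Chandran, Issac and Zhou \cite{CIZ}, whether $\chi(G)\le\eta(G)$ for every $2$-simplicial graph $G$, remains open. By Corollary \ref{cor:infl}(b), any counterexample has uniform inflations that satisfy the conjecture. It would therefore differ from the graphs of \cite{OAI}, all of whose uniform inflations violate it.

A positive answer would follow from the integral form of Theorem \ref{thm:two}: if $G$ is $k$-colorable and every $k$-coloring uses all $k$ colors on the union of two given cliques, then $\eta(G)\ge k$. The obstacle to adapting our proof is Claim 1 in Lemma \ref{lem:contract}, where we move a small distance from one marked coloring towards another. With ordinary colorings one has to move the whole way, and this may overload a block in $Y$ or unload a block outside it.

Two thresholds are also left undetermined. Conjecture \ref{conj:frac} holds for squares of $3$-trees and fails for squares of $k$-trees when $k$ is large, and we do not know what happens for $k=4$. It holds for graphs with an ordering in which the later neighbors of each vertex are covered by two cliques, and we do not know whether three cliques allow a counterexample.

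\end{document}
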